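\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Vscr}{\mathscr{V}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title{$\mu$-ordinary Hasse invariants via Lang's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Koskivirta and Wedhorn on $\mu$-ordinary Hasse invariants for the stack of $G$-zips, for all primes, cocharacters and ample weights, and with their explicit exponent. A power of the invariant is a matrix coefficient in a highest weight module. One identity then yields its weight, its non-vanishing locus and the exponent. Neither the classification of zip strata nor Weil restriction is used.
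\end{abstract}

\maketitle

\section*{Introduction}

The ordinary locus of a Shimura variety in characteristic $p$ can be empty, and then the classical Hasse invariant vanishes identically. A $\mu$-ordinary Hasse invariant is a substitute for it: a section of a power of the Hodge bundle which is invertible exactly on the open Ekedahl--Oort stratum. Goldring and Nicole \cite{GN} constructed one for unitary Shimura varieties by means of crystalline cohomology, and Hernandez \cite{Her} gave a related construction for $p$-divisible groups. Koskivirta and Wedhorn \cite{KW} treated all Shimura varieties of Hodge type at primes of good reduction, as a consequence of a theorem on reductive groups over finite fields. The purpose of this note is to derive that theorem directly from textbook facts on algebraic groups.

\subsection*{Shimura varieties and $G$-zips}
Let $G$ be a connected reductive group over $\FF_q$, let $k$ be an algebraic closure of $\FF_q$, and let $\mu$ be a cocharacter of $G_k$ with centralizer $L$. Pink, Wedhorn and Ziegler \cite{PWZ1,PWZ2} associate with $(G,\mu)$ a zip datum $\Zcal$, a group $E$ acting on $G_k$, and the stack $\GZip^\mu=[E\backslash G_k]$. This stack has an open stratum $U_\mu$ and carries a line bundle $\Vscr(\lambda)$ for every $\lambda\in X^*(L)$. The special fiber of a Hodge-type Shimura variety with hyperspecial level maps smoothly to such a stack \cite{Zha}. Under this map $U_\mu$ pulls back to the $\mu$-ordinary locus, and a suitable $\Vscr(\lambda)$ pulls back to the Hodge bundle.

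\subsection*{Hasse invariants}
A section of $\Vscr(\lambda)$ with non-vanishing locus $U_\mu$ is called a Hasse invariant. The following is the main theorem of \cite{KW} (Th.~5.1.4 there). Ampleness and the integer $N_\mu$ are recalled in \S\ref{sec-line}.

\begin{thm1}[Th.~\ref{main}]
For every $\Zcal$-ample $\lambda\in X^*(L)$, the line bundle $\Vscr(N_\mu\lambda)$ has a Hasse invariant, and any two are proportional.
\end{thm1}

The proof in \cite{KW} starts from the classification of $E$-orbits in \cite{PWZ1} and from a study of the stabilizer of $1\in G$ through intersections of parabolic subgroups. Chevalley's divisor formula settles the case of a Borel subgroup, and then that of a parabolic defined over $\FF_q$. The general case is reduced to these by a theorem on the zip strata of a Weil restriction.

Two other methods have appeared since. Goldring and Koskivirta \cite{GK} use a flag space to obtain Hasse invariants on all strata, under a further hypothesis on $\lambda$ and for an unspecified multiple of it. Imai and Koskivirta \cite[\S3]{IK}, extending \cite{Kos}, determine which sections of an automorphic vector bundle extend from $U_\mu$ by testing along each stratum of codimension one. For line bundles this avoids Weil restriction, but the classification of orbits and the description of the stabilizer are still needed as input.

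The proof below needs neither of these, computes no order of vanishing, and has no case distinction or induction. It uses Lang's theorem, the Bruhat decomposition, the existence of highest weight modules, and the basic properties of orbits.

\subsection*{A matrix coefficient}
Let $\varphi$ be the Frobenius of $G$. We may take $\mu$ to be dominant for a Borel pair $(B,T)$ defined over $\FF_q$. Choose $m$ such that $T$ splits over $\FF_{q^m}$. Let $V$ be the simple $G_k$-module of highest weight $-\lambda$, let $v$ be a highest weight vector, and let $\ell$ be the corresponding coordinate on $V$. Denote by $\pi_i$ the projection onto the top weight space of $\varphi^i\circ\mu$ in $V$.

\begin{thm2}[Prop.~\ref{equiv}, Th.~\ref{locus}]
If $\lambda$ is $\Zcal$-ample, then
\[
H(g)=\ell\bigl(g\,\pi_1\,\varphi(g)\,\pi_2\cdots\pi_{m-1}\,\varphi^{m-1}(g)\,v\bigr)
\]
is a Hasse invariant for $\Vscr((q^m-1)\lambda)$.
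\end{thm2}

The reason is as follows. If $H(g)\neq0$, one can move $g$ in its orbit so that $v$ and $\ell$ become eigenvectors of the operator in this formula. The stabilizer of $g$ then consists of pairs $(a,\varphi(a))$, so it is finite by Lang's theorem. As $\dim E=\dim G$, the orbit of $g$ is open. For $g=1$ the same computation produces the finite group that defines $N_\mu$, and Theorem~1 follows by extracting a root.

Several of the ideas come from earlier work. The operator is a group-theoretic version of the divided iterate of Frobenius in \cite{GN,Her}. For $m=1$, the function $H$ is the usual Hasse invariant written as a highest weight section, as in \cite[\S\S5.2--5.3]{KW} and \cite{GR}. For minuscule $\mu$, Nath \cite[Construction~2.4.13, Lem.~2.4.14]{Nat} defines partial Hasse invariants on $\GZip^\mu$ which generalize those of Hernandez, and shows that they have no zero on $U_\mu$. We have not compared his sections with $H$, and we claim no priority for the construction. In the wonderful compactification, non-nilpotence on a highest weight module detects the open $G$-stable pieces, by \cite{HT} (see also \cite{HS}); this is an analogue of Theorem~2 for a diagram automorphism. Our way of moving $g$ is the Gaussian elimination familiar from the local structure theorem \cite{BLV}, and proving transitivity by showing that all orbits are open goes back to Lang \cite{Lan}. What we believe to be new is the stabilizer argument of \S\ref{sec-stab}, and the proof of Theorem~1 that results from it.

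The note is organized as follows. Notation is fixed in \S1, and \S2 contains two lemmas on $V$. We prove Theorem~2 in \S3. In \S4 we deduce Theorem~1 and work out a unitary example.

\section{$G$-zips}

\subsection{The zip group}
We write $G$ also for $G_k$. Elements of algebraic groups are $k$-points. The $q$-power Frobenius endomorphism $\varphi\colon G\to G$ is bijective on points, and its fixed points form the finite group $G(\FF_q)$. Lang's theorem \cite{Lan} says that every element of $G$ has the form $x\varphi(x)^{-1}$.

Let $\mu\colon\GG_{m,k}\to G$ be any cocharacter. Let $P_+$ (resp.\ $P$) be the parabolic subgroup of those $g$ for which $\mu(t)g\mu(t)^{-1}$ (resp.\ $\mu(t)^{-1}g\mu(t)$) has a limit as $t\to0$. In both cases the unipotent radical consists of the elements with limit $1$. The centralizer $L=P\cap P_+$ of $\mu$ is a common Levi subgroup. Put $Q=\varphi(P_+)$ and $M=\varphi(L)$. The zip datum of $\mu$ is $\Zcal=(G,P,L,Q,M,\varphi)$, and its zip group is
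\begin{equation}\label{defE}
E=\{(xu,\varphi(x)u')\ :\ x\in L,\ u\in R_u(P),\ u'\in R_u(Q)\}\subset P\times Q.
\end{equation}
It is smooth and connected, and $\dim E=\dim G$. It acts on $G$ by $(a,b)\cdot g=agb^{-1}$, and $\GZip^\mu=[E\backslash G]$. Since $G$ is irreducible, there is at most one open orbit. Its image in $\GZip^\mu$ is $U_\mu$. The existence of this orbit will be reproved in Th.~\ref{locus}.

\subsection{Borel pair}\label{sec-borel}
By Lang's theorem, $G$ has a Borel pair $(B,T)$ defined over $\FF_q$. Replacing $\mu$ by $x\mu x^{-1}$ gives an isomorphic action, through $g\mapsto xg\varphi(x)^{-1}$. As in \cite{KW}, we therefore assume that $\mu$ factors through $T$ and is dominant, that is, $B\subset P_+$. Then $P$ contains the opposite Borel subgroup $B_-$. Let $\Delta$ be the set of simple roots of $B$, and $\Delta_L\subset\Delta$ the subset of roots of $L$. Since $\varphi(B)=B$, all the cocharacters $\mu_i=\varphi^i\circ\mu$ are dominant.

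Fix $m\geq1$ such that $T$ splits over $\FF_{q^m}$, so that $\varphi^m(t)=t^{q^m}$ for $t\in T$. Then $\mu_m=q^m\mu$, hence $\varphi^m$ maps each of $P_+$, $R_u(P_+)$ and $L$ onto itself. Setting $\psi=\varphi^{m-1}$, we get
\begin{equation}\label{psi}
\psi(Q)=P_+,\qquad \psi(R_u(Q))=R_u(P_+),\qquad \psi(M)=L.
\end{equation}

\subsection{Line bundles}\label{sec-line}
We extend a character $\lambda\in X^*(L)$ to $P$ and to $P_+$, trivially on the unipotent radicals, and to $E$ by $\lambda(a,b)=\lambda(a)$. Characters of $L$, $P$ or $P_+$ are determined by their restriction to $T$. In particular $\lambda\circ\varphi^m=\lambda^{q^m}$ on $L$, so \eqref{defE} and \eqref{psi} give
\begin{equation}\label{weight}
\lambda(\psi(b))=\lambda(a)^{q^m}\qquad\text{for }(a,b)\in E.
\end{equation}
The global sections of the line bundle $\Vscr(\lambda)$ are the functions $f\in k[G]$ such that $f(agb^{-1})=\lambda(a)f(g)$ for all $(a,b)\in E$ and $g\in G$. The next definitions are those of \cite[\S3.2, \S5.1]{KW}.

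\begin{definition}\leavevmode
\begin{enumerate}
\item A section of $\Vscr(\lambda)$ is a Hasse invariant if its non-vanishing locus in $G$ is the open $E$-orbit.
\item The character $\lambda$ is $\Zcal$-ample if $\langle\lambda,\alpha^\vee\rangle<0$ for all $\alpha\in\Delta\setminus\Delta_L$.
\item Put $L_0=\bigcap_i\varphi^i(L)$. The integer $N_\mu$ is the exponent of $\Hom(L_0(\FF_q),k^\times)$.
\end{enumerate}
\end{definition}

Note that $L_0(\FF_q)=\{a\in L:\varphi(a)=a\}$. From now on, $\lambda$ is a $\Zcal$-ample character.

\section{Highest weight modules}

\subsection{The big cell}
The character $\chi=-\lambda$ is dominant, and a simple reflection $s_\alpha$ fixes it if and only if $\alpha\in\Delta_L$. Let $V$ be the simple $G$-module of highest weight $\chi$ (\cite[\S31]{Hum}). It is finite-dimensional, its $\chi$-weight space is a $B$-stable line $kv$, and every other weight is $\chi$ minus a sum of positive roots. Let $\ell\in V^*$ be the linear form with $\ell(v)=1$ which kills the other weight spaces. The line $k\ell$ is the lowest weight space of $V^*$, so it is stable under $B_-$.

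We use the same letter for an element of $G$ and its image in $\End(V)$. Composition is written as juxtaposition, so that $v$ behaves as a column vector and $\ell$ as a row vector. The following lemma is standard.

\begin{lemma}\label{cell}\leavevmode
\begin{enumerate}
\item The stabilizers of $kv$ and $k\ell$ in $G(k)$ are $P_+$ and $P$ respectively. For $c\in P_+$ and $a\in P$, one has $cv=\lambda(c)^{-1}v$ and $\ell a=\lambda(a)^{-1}\ell$.
\item If $g\in G$ and $\ell gv\neq0$, then $g\in R_u(P)\,L\,R_u(P_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $kv$ contains $B$, so it is the standard parabolic subgroup given by the simple reflections that preserve $kv$ (\cite[\S29]{Hum}). These are the reflections fixing $\chi$, so the stabilizer is $P_+$. It acts on $kv$ by a character which equals $-\lambda$ on $T$, hence everywhere. The same argument with $B_-$ applies to $k\ell$. This proves (1).

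For (2), use the Bruhat decomposition to write $g\in B_-wB$ with $w\in N_G(T)$. Then $\ell wv\neq0$. As $wv$ is a weight vector, it lies in $kv$. Thus $w\in P_+$ and $g\in PP_+$.
\end{proof}

\subsection{Projectors}
Let $i\geq1$. Since $\mu_i$ is dominant, its largest weight on $V$ is $d_i=\langle\chi,\mu_i\rangle$. Hence the limit
\[
\pi_i=\lim_{t\to0}\pi_i(t),\qquad\text{where}\quad \pi_i(t)=t^{d_i}\mu_i(t)^{-1}\in\End(V),
\]
exists. It is the projection onto the subspace of weight $d_i$ for $\mu_i$.

\begin{lemma}\label{proj}\leavevmode
\begin{enumerate}
\item One has $\pi_iv=v$ and $\ell\pi_i=\ell$.
\item For $(a,b)\in E$, one has $\varphi^{i-1}(b)\,\pi_i=\pi_i\,\varphi^i(a)$.
\item The cones $C=k\cdot Gv$ and $C'=k\cdot\ell G$, formed by the scalar multiples of the translates of $v$ and of $\ell$, satisfy $\pi_iC\subset C$ and $C'\pi_i\subset C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
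Assertion (1) already holds for $\pi_i(t)$. For (2), write $a=xu$ and $b=\varphi(xu_+)$ with $x\in L$, $u\in R_u(P)$ and $u_+\in R_u(P_+)$. We have
\[
\pi_i(t)\,\varphi^i(u)=\varphi^i\bigl(\mu(t)^{-1}u\mu(t)\bigr)\,\pi_i(t),\qquad
\varphi^i(u_+)\,\pi_i(t)=\pi_i(t)\,\varphi^i\bigl(\mu(t)u_+\mu(t)^{-1}\bigr).
\]
Letting $t\to0$ gives $\pi_i\varphi^i(u)=\pi_i=\varphi^i(u_+)\pi_i$. Moreover $\varphi^i(x)$ centralizes $\mu_i$, so it commutes with $\pi_i$. Hence both sides of (2) equal $\varphi^i(x)\pi_i$.

The orbit of $kv$ in the projective space of $V$ is closed, being the image of the complete variety $G/B$. So $C$ is closed in $V$. It is stable under $\pi_i(t)$ for all $t\neq0$, and therefore under $\pi_i$. The same argument with $B_-$ applies to $C'$, which proves (3).
\end{proof}

\section{The open orbit}

\subsection{The section $H$}
For $g\in G$, put
\[
A(g)=g\,\pi_1\,\varphi(g)\,\pi_2\cdots\pi_{m-1}\,\varphi^{m-1}(g)\in\End(V),\qquad H(g)=\ell A(g)v.
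\]
For $m=1$ this means $A(g)=g$. The function $H$ is regular on $G$, and $H(1)=1$ by Lem.~\ref{proj}(1).

\begin{proposition}\label{equiv}
For all $(a,b)\in E$ and $g\in G$, one has
\begin{equation}\label{key}
A(agb^{-1})=a\,A(g)\,\psi(b)^{-1}.
\end{equation}
Consequently $H$ is a section of $\Vscr((q^m-1)\lambda)$.
\end{proposition}

\begin{proof}
In the product defining $A(agb^{-1})$, the factor between $\varphi^{i-1}(g)$ and $\varphi^i(g)$ is $\varphi^{i-1}(b)^{-1}\pi_i\varphi^i(a)$. It equals $\pi_i$ by Lem.~\ref{proj}(2), which gives \eqref{key}. By Lem.~\ref{cell}(1) and \eqref{weight},
\[
H(agb^{-1})=\lambda(a)^{-1}\lambda(\psi(b))H(g)=\lambda(a)^{q^m-1}H(g).\qedhere
\]
\end{proof}

\subsection{Stabilizers}\label{sec-stab}
We say that $g\in G$ is \emph{normalized} if $A(g)v\in k^\times v$ and $\ell A(g)\in k^\times\ell$. The element $1$ is normalized, by Lem.~\ref{proj}(1).

\begin{lemma}\label{normalize}
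If $H(g)\neq0$, then the $E$-orbit of $g$ contains a normalized element.
\end{lemma}

\begin{proof}
By Lem.~\ref{proj}(3), we have $A(g)v\in k\,xv$ and $\ell A(g)\in k\,\ell y$ for some $x,y\in G$. Since $\ell A(g)v\neq0$, both $\ell xv$ and $\ell yv$ are nonzero. Lem.~\ref{cell} and \eqref{psi} then provide $u\in R_u(P)$ and $u'\in R_u(Q)$ such that
\[
A(g)v\in k^\times uv,\qquad \ell A(g)\in k^\times\ell\,\psi(u').
\]
The pair $(u^{-1},u')$ lies in $E$. Put $g'=(u^{-1},u')\cdot g$, so that $A(g')=u^{-1}A(g)\psi(u')^{-1}$ by \eqref{key}. As $\psi(u')$ fixes $v$ and $u$ fixes $\ell$, the element $g'$ is normalized.
\end{proof}

\begin{lemma}\label{stab}
If $g$ is normalized, then its stabilizer in $E(k)$ is
\[
\{(a,\varphi(a))\ :\ a\in L,\ ag=g\varphi(a)\},
\]
and this group is finite.
\end{lemma}

\begin{proof}
These pairs lie in $E$ and fix $g$. Conversely, suppose that $(a,b)\in E$ fixes $g$. By \eqref{key},
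\[
a\,A(g)=A(g)\,\psi(b),\qquad\text{with } a\in P,\ \psi(b)\in P_+.
\]
Multiplying on the right by $v$ gives $av\in k^\times v$. Multiplying on the left by $\ell$ gives $\ell\,\psi(b)\in k^\times\ell$. By Lem.~\ref{cell}(1), both $a$ and $\psi(b)$ lie in $P\cap P_+=L$. Since $\psi$ is injective, \eqref{psi} shows that $b\in M$, and then $b=\varphi(a)$ by \eqref{defE}.

By Lang's theorem, write $g=x\varphi(x)^{-1}$. The equation $ag=g\varphi(a)$ says that $x^{-1}ax\in G(\FF_q)$, so it has finitely many solutions.
\end{proof}

\begin{theorem}\label{locus}
The non-vanishing locus of $H$ is the orbit $E\cdot1$. In particular this orbit is open, and $H$ is a Hasse invariant.
\end{theorem}

\begin{proof}
The locus $\{H\neq0\}$ is $E$-stable and contains $1$. By Lemmas~\ref{normalize} and~\ref{stab}, every orbit in it has dimension $\dim E=\dim G$. Orbits are locally closed, so each of these is open in $G$. As $G$ is irreducible, there is only one.
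\end{proof}

\section{Hasse invariants}

\subsection{Main result}
It remains to adjust the weight. We do so by using the normality of $G$, as in \cite[\S5.2]{KW}.

\begin{theorem}\label{main}
Let $\lambda\in X^*(L)$ be $\Zcal$-ample and let $d\geq1$. Then $\Vscr(d\lambda)$ has a Hasse invariant if and only if $\lambda^d$ is trivial on $L_0(\FF_q)$. In particular it has one for $d=N_\mu$. The Hasse invariant is unique up to a scalar.
\end{theorem}

\begin{proof}
Put $U=E\cdot1$ and $n=q^m-1$. Let $o\colon E\to U$ be the orbit map, and let $S=o^{-1}(1)$ be the scheme-theoretic stabilizer of $1$. By Lem.~\ref{stab} for $g=1$, the scheme $S$ is finite and
\[
S(k)=\{(a,a):a\in L_0(\FF_q)\}.
\]
Every section $h$ of $\Vscr(d\lambda)$ satisfies $h\circ o=h(1)\lambda^d$. Since $U$ is dense, $h$ is determined by $h(1)$. If $h(1)\neq0$, then $\lambda^d$ is trivial on $S(k)$. This proves uniqueness and the necessity of the condition.

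Conversely, assume that $\lambda^d$ is trivial on $S(k)$. We first check that it is trivial on the scheme $S$, which need not be reduced. We have $\lambda^n=H\circ o$ on the variety $E$, and $H(1)=1$, so $\lambda^n=1$ on $S$. The image $z$ of $\lambda^d$ in a local ring of $S$ therefore satisfies
\[
(z-1)(1+z+\dots+z^{n-1})=0.
\]
The second factor has residue $n\neq0$ in $k$, so it is a unit. Hence $z=1$.

The orbit map of a smooth algebraic group identifies the orbit with the quotient by the scheme-theoretic stabilizer (\cite[III, \S3, 5.2]{DG}). Thus $U\simeq E/S$, and $\lambda^d=h\circ o$ for a regular function $h$ on $U$. On $U$ we have $h(agb^{-1})=\lambda(a)^dh(g)$ for $(a,b)\in E$, and
\[
h^n=H^d.
\]
So the rational function $h$ is integral over $k[G]$. As $G$ is smooth, $h\in k[G]$, and both identities hold on all of $G$ by density. Therefore $h$ is a section of $\Vscr(d\lambda)$ with the same zeros as $H$. It is a Hasse invariant by Th.~\ref{locus}.
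\end{proof}

\subsection{A unitary example}
Let $G$ be the unitary group in $r\geq3$ variables. Thus $G_k=GL_r$ and $\varphi(g)=J\,{}^t(g^{(q)})^{-1}J$, where $J$ is the antidiagonal permutation matrix and $g^{(q)}=(g_{ij}^q)$. Take for $B$ the upper triangular matrices, for $T$ the diagonal ones, and $\mu(t)=\diag(t,1,\dots,1)$. The parabolic $P$ is not defined over $\FF_q$, so this is a case in which \cite{KW} passes to a Weil restriction.

The character $\lambda(x)=x_{11}^{-1}$ of $L$ is $\Zcal$-ample, $V$ is the standard representation, and we may take $m=2$. From $\mu_1(t)=\diag(1,\dots,1,t^{-q})$ we get $\pi_1=\diag(1,\dots,1,0)$. Hence
\[
H(g)=\bigl(g\,\pi_1\,\varphi(g)\bigr)_{11}=\sum_{j=1}^{r-1}g_{1j}\,\bigl((g^{-1})_{r,\,r+1-j}\bigr)^q
\]
is a Hasse invariant for $\Vscr((q^2-1)\lambda)$. The group $L_0(\FF_q)$ contains $\diag(z,1,\dots,1,z^{-q})$ for every $z\in\FF_{q^2}^\times$. By Th.~\ref{main}, no smaller positive multiple of $\lambda$ has a Hasse invariant.

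\end{document}
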